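\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Oblique problems without uniform convexity]{Oblique boundary value problems for augmented Hessian equations without uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J66, 35J70, 35B65, 35D40}
\keywords{Augmented Hessian equations, oblique derivative, degenerate ellipticity, boundary regularity}

\begin{abstract}
We improve the boundary regularity theorem of Jiang and Trudinger for semilinear oblique problems for strictly regular augmented Hessian equations. For orthogonally invariant operators in arbitrary smooth domains, weak solutions have $C^{1,1}$ traces and are differentiable at every boundary point. For operators of $2$-Hessian type they are globally $C^{1,\alpha}$. When uniform convexity of the boundary is relaxed to convexity, we obtain the optimal regularity $C^{1,1/2}$ for degenerate equations, and $C^{2,\alpha}$ for non-degenerate $k$-Hessian and Hessian quotient equations. For general operators we remove the restriction $\Gamma\subset\mathcal P_{n-1}$ on the cone.
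\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the boundary regularity of weak solutions of
\begin{gather}
F(M[u])=B(\cdot,u,Du)\quad\text{in }\Omega,\qquad M[u]:=D^2u-A(\cdot,u,Du),\label{eq}\\
\mathcal G[u]:=G(\cdot,u,Du):=\beta\cdot Du-\varphi(\cdot,u)=0\quad\text{on }\partial\Omega.\label{bc}
\end{gather}
Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with inner unit normal $\nu$, we have $\beta\cdot\nu>0$, and $A$ takes values in the space $\mathbb S^n$ of symmetric matrices. The function $F$ is defined on an open convex cone $\Gamma\ne\mathbb S^n$ containing the positive definite matrices. Let $\mathscr T(r)$ be the right derivative of $F(r+sI)$ at $s=0$. We label the structure conditions as in \cite{JT3}.
\begin{itemize}
\item[{\bf F1$^-$}:] $F$ is nondecreasing. (For differentiable $F$, {\bf F1} means $F_r>0$.)
\item[{\bf F2}:] $F$ is concave.
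\item[{\bf F3}:] $F(\Gamma)=(0,\infty)$, and $F$ extends continuously by zero to $\partial\Gamma$.
\item[{\bf F5$^+$}:] $\mathscr T(r)\to\infty$ as $|r|\to\infty$ with $F(r)$ in a compact subset of $(0,\infty)$.
\end{itemize}
The main examples are $F_{k,l}=(S_k/S_l)^{1/(k-l)}$ and $F_k=F_{k,0}$ in the cones $\Gamma_k=\{S_1,\dots,S_k>0\}$, where $S_k$ is the $k$-th elementary symmetric function of the eigenvalues. For $k\ge2$, $\Gamma_k$ lies in $\mathcal P_{n-1}=\{r:r<(\tr r)I\}$.

We always assume that $A,B\in C^2(\bar\Omega\times\mathbb R\times\mathbb R^n)$, that $B\ge0$, and that $A$ is strictly regular on $\bar\Omega$. This last condition, which comes from \cite{MTW}, reads
\[
D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l>0\qquad\text{for all nonzero }\xi\perp\eta .
\]
We also assume that either (a) $B$ is independent of $p$, or (b) $B$ is convex in $p$ and F5$^+$ holds.

A \emph{weak solution} is a function $u\in C^{1,1}_{\rm loc}(\Omega)\cap C^{0,1}(\bar\Omega)$ that satisfies $M[u]\in\bar\Gamma$ and \eqref{eq} almost everywhere, and \eqref{bc} in the viscosity sense \cite{CIL}. Thus, if $\phi\in C^2$ touches $u$ from above at a boundary point, then at that point either $\mathcal G[\phi]\ge0$, or $M[\phi]\in\bar\Gamma$ and $F(M[\phi])\ge B$. If $\phi$ touches from below, then $\mathcal G[\phi]\le0$, or $M[\phi]\notin\Gamma$, or $F(M[\phi])\le B$.

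Jiang and Trudinger \cite[Theorem 1.1]{JT3}, continuing \cite{JT1}, constructed a weak solution in any $C^{2,1}$ domain, under additional hypotheses that give bounds for $u$ and $Du$. Their regularity result involves the matrix
\[
K_A(x,z,p)=-\delta\nu+P(D_pA(x,z,p)\cdot\nu)P,\qquad P=I-\nu\otimes\nu,
\]
where $\delta$ is the tangential gradient. Suppose that $\Gamma\subset\mathcal P_{n-1}$ and that, at $x_0\in\partial\Omega$,
\begin{equation}\label{JTconv}
K_A(x_0,u(x_0),p)+\mu(p)\,\nu\otimes\nu\in\Gamma\quad\text{whenever }G(x_0,u(x_0),p)\ge0,
\end{equation}
for some $\mu(p)>0$. Then their solution is $C^{1,1}$ up to the boundary near $x_0$, and $C^{2,\alpha}$ if F1 holds and $B>0$. At other boundary points their theorem gives only Lipschitz continuity.

The closest results without uniform convexity concern the Neumann problem of conformal geometry. There $A=\frac12|p|^2I-p\otimes p$, and $K_A$ is proportional to the second fundamental form in the new metric. Second derivative estimates for umbilic boundaries are due to Chen \cite{Chen} and to Jin, Li and Li \cite{JLL}. For $F_2$, Chen and Wei \cite{CW} treated arbitrary boundaries of Riemannian manifolds with nonnegative prescribed mean curvature, by first bounding the tangential Laplacian. Li and Nguyen \cite{LN} showed that such estimates fail for negative mean curvature. Hu and Jiang \cite{HJ} need no convexity, but their operators are uniformly elliptic. For first order equations with Neumann conditions, Mitake and Ni \cite{MN} proved semiconcavity with the optimal power $3/2$.

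Our convexity conditions involve only one gradient at each point. We shall prove that $u|_{\partial\Omega}\in C^{1,1}$. For $x\in\partial\Omega$ we may therefore let $p_u$ be the unique vector with tangential part $\delta u(x)$ and $G(x,u(x),p_u)=0$, and put $K_u(x)=K_A(x,u(x),p_u)$. We call $\partial\Omega$ \emph{uniformly $u$-convex at} $x_0$ if $K_u(x_0)+\mu\,\nu\otimes\nu\in\Gamma$ for some $\mu$. We call it \emph{$u$-convex near} $x_0$ if, for some $\mu$ and all $x\in\partial\Omega$ near $x_0$,
\begin{equation}\label{conv}
K_u(x)+\epsilon I+\mu\epsilon^{-1}\nu\otimes\nu\in\bar\Gamma\qquad\text{for all }\epsilon\in(0,1].
\end{equation}
For $\Gamma=\Gamma_k$ this holds when the restriction of $K_u$ to the tangent space lies in $\bar\Gamma_{k-1}$; see Lemma \ref{alg}.

For non-degenerate equations we need one more condition. Let $f_*(r)$ denote the least eigenvalue of $F_r(r)$.
\begin{itemize}
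\item[{\bf F8}:] If $|r|\to\infty$, with the $n-1$ smallest eigenvalues of $r$ bounded and $F(r)$ in a compact subset of $(0,\infty)$, then $|r|^3f_*/\mathscr T\to\infty$. In case (b) we require also $\liminf|r|f_*>0$.
\end{itemize}
For $k\ge2$, this is satisfied by every $F_{k,l}$ in case (a), and by $F_k$ in both cases.

\begin{Theorem}\label{main}
Let $F$ be orthogonally invariant and satisfy F1$^-$, F2 and F3 in $\Gamma\subset\mathcal P_{n-1}$. Let $A$ and $B$ be as above, and let $\partial\Omega$, $\beta$, $\varphi$ be of class $C^5$. Then every weak solution $u$ of \eqref{eq}--\eqref{bc} has the following properties.

{\rm(i)} $u|_{\partial\Omega}\in C^{1,1}(\partial\Omega)$, $u\in W^{2,1}(\Omega)$, $u$ is differentiable at every point of $\bar\Omega$, and $\mathcal G[u]\ge0$ on $\partial\Omega$.

{\rm(ii)} If $\Gamma_2\subset\Gamma$ and $F$ is semialgebraic, then $u\in C^{1,\alpha}(\bar\Omega)$ for some $\alpha>0$.

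{\rm(iii)} If $\partial\Omega$ is $u$-convex near $x_0$, then $u\in C^1(\mathcal N\cap\bar\Omega)$ for a neighbourhood $\mathcal N$ of $x_0$, and \eqref{bc} holds there classically. In case {\rm(a)}, $u\in C^{1,1/2}(\mathcal N\cap\bar\Omega)$.

{\rm(iv)} If $\partial\Omega$ is uniformly $u$-convex at $x_0$, then $u\in C^{1,1}(\mathcal N\cap\bar\Omega)$.

{\rm(v)} Let $F\in C^2(\Gamma)$ satisfy F1, and let $B>0$. If $\partial\Omega$ is $u$-convex near $x_0$ and F8 holds, or if $\partial\Omega$ is uniformly $u$-convex at $x_0$, then $u\in C^{2,\alpha}(\mathcal N\cap\bar\Omega)$ for some $\alpha>0$.
\end{Theorem}

Our second theorem needs neither invariance nor additional smoothness. As in the construction in \cite[Section 3]{JT3}, we take $\Gamma\subset\Gamma_1$.

\begin{Theorem}\label{cone}
The boundary regularity assertions {\rm(iii)} and {\rm(iv)} of \cite[Theorem 1.1]{JT3} hold, for the solution constructed there, without the hypothesis $\Gamma\subset\mathcal P_{n-1}$.
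\end{Theorem}

\begin{remark}
Assertions (i) and (ii) impose no geometric condition on $\Omega$. Assertion (ii) covers Monge--Amp\`ere type equations in the plane and, in all dimensions, the operators $F_2$, $F_{2,1}$ and $\det^{1/n}((\tr r)I-r)$. In Euclidean domains, (v) extends the boundary regularity of \cite{CW} to all $F_{k,l}$ with $k\ge2$, all strictly regular $A$ and all oblique $\beta$. The hypothesis of (iv) is also weaker than \eqref{JTconv}, which never holds when $A=\frac12|p|^2I$ and $\beta$ is not normal.
\end{remark}

\begin{remark}
The exponent $1/2$ in (iii) is optimal for every $F$. In F8, divergence cannot be replaced by a positive lower bound, and (v) can fail when $K_u=-\epsilon P$, however small $\epsilon>0$ is. Examples are given in Section \ref{S5}. We do not determine the best exponent in (ii). We also leave open whether $u\in C^1(\bar\Omega)$ in arbitrary domains for $F_k$ with $k\ge3$.
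\end{remark}

\begin{remark}
If $\Gamma$ is invariant and $e\otimes e\notin\Gamma$ for a unit vector $e$, then averaging a separating functional over the orthogonal maps fixing $e$ gives $\Gamma\subset\mathcal P_{n-1}$. So for the invariant cones omitted from Theorem \ref{main}, condition \eqref{JTconv} is automatic and Theorem \ref{cone} applies at every boundary point.
\end{remark}

The paper is arranged as follows. In Section \ref{S2} we bound the tangential second derivatives independently of the normal one. We use the three point method of Ishii and Lions \cite{IL}, with a rotating frame in the spirit of Krylov's method as presented in \cite{ITW}. In Section \ref{S3} we estimate the oblique derivative at convex points. In Section \ref{S4} we treat arbitrary domains through a partial Legendre transform, which leads to an approximate obstacle problem. There we adapt the classical monotonicity and non-degeneracy arguments for that problem; see \cite{Caf}. The idea that strict regularity forces H\"older continuity of the gradient goes back to Loeper \cite{Loe}. In Section \ref{S5} we complete the proofs of both theorems.

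\section{Tangential second derivative estimates}\label{S2}

In this section we put the problem in Bellman form and derive the estimates that hold in every domain. The hypotheses of Theorem \ref{main} are in force in Sections \ref{S2}--\ref{S4}. Positive constants $C,c$ depend on the data and on the Lipschitz norm of $u$.

Write $a\cdot r=\tr(ar)$ and $\Gamma^*=\{a:a\cdot r\ge0\text{ for all }r\in\Gamma\}$. Given $b_1>0$, let $\mathcal A$ be the set of triples $\omega=(a,\kappa,\theta)\in\mathbb S^n\times\mathbb R^2$ with
\[
\tr a=1,\qquad 0\le\theta\le b_1\kappa,\qquad a\cdot r+\theta\ge\kappa F(r)\quad\text{for all }r\in\Gamma .
\]
For such triples $a\in\Gamma^*$, and hence $a\ge0$. Conversely $(a,0,0)\in\mathcal A$ for each $a\in\Gamma^*$ of trace one. This includes $a=I/n$ and $a=(I-e\otimes e)/(n-1)$ with $|e|=1$. The set $\mathcal A$ is invariant under orthogonal conjugation of $a$.

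\begin{Lemma}\label{bell}
The set $\mathcal A$ is compact. For $0\le b\le b_1$, the number $\min_{\mathcal A}(a\cdot r-\kappa b+\theta)$ is nonnegative if $r\in\bar\Gamma$ and $F(r)\ge b$. It is nonpositive if $r\notin\Gamma$ or $F(r)\le b$. Under F5$^+$, for every $\epsilon>0$,
\begin{equation}\label{kappa}
\kappa\le\epsilon+C_\epsilon a^{nn}\quad\text{on }\mathcal A .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\kappa\le a\cdot r$ whenever $F(r)\ge b_1+1$, which gives compactness. At $r=\epsilon I+s\,e_n\otimes e_n$, concavity gives $\mathscr T\le F/\epsilon$. Under F5$^+$ it follows that $F(r)\to\infty$ as $s\to\infty$, which gives \eqref{kappa}.

The nonnegativity is immediate. If $r\notin\Gamma$, separation gives $(a,0,0)\in\mathcal A$ with $a\cdot r\le0$. If $r\in\Gamma$ and $F(r)\le b$, take a supergradient $s$ of $F$ at $r$. Since $F$ is positive and unbounded, $0\ne s\in\Gamma^*$ and $0\le s\cdot r\le F(r)$. The triple
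\begin{equation}\label{opt}
(s,\,1,\,F(r)-s\cdot r)/\tr s
\end{equation}
then lies in $\mathcal A$ and gives the value $\kappa(F(r)-b)\le0$.
\end{proof}

Fix $x_0\in\partial\Omega$, normalise $\beta\cdot\nu=1$, and let $d$ be the distance to $\partial\Omega$. Take $C^4$ coordinates $y=(y',t)$ centred at $x_0$, with $t=y_n=d$, and with $y'$ constant on the lines leaving $\partial\Omega$ in the direction $\beta$. Let $J=\partial y/\partial x$, and let $O(x)$ be a $C^3$ orthogonal matrix with $Oe_n=Dd$. Set
\[
\sigma=JO,\qquad \tilde a=OaO^T,\qquad a_\omega(y)=\sigma a\sigma^T .
\]
The purpose of the frame $O$, which orthogonal invariance allows us to introduce, is the identity
\begin{equation}\label{frame}
\sigma^Te_n=e_n .
\end{equation}
Define $v$ near $0$, with $v(0)=0$, by
\[
u=Z(x,v):=\zeta(v)+d\,\varphi(y',\zeta(v)),\qquad \zeta(v)=u(x_0)+v-\tfrac12Kv^2 .
\]
Then $\mathcal G[u]=\zeta'(v)v_n$ on $\{t=0\}$, and
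\[
Z_v^{-1}(\tilde a\cdot M[u]-\kappa B+\theta)=E_\omega[v]:=a_\omega(y)\cdot D^2v-h_\omega(y,v,Dv).
\]
Derivatives of $v$ are taken in $y$. With $\hat p=J^Tp$, and with $A,B$ evaluated at $(x,Z,Z_x+Z_v\hat p)$, we have
\[
h_\omega=Z_v^{-1}\big\{\tilde a\cdot(A-Z_{vv}\hat p\otimes\hat p-2Z_{xv}\otimes\hat p-Z_{xx})+\kappa B-\theta\big\}-p_k\,\tilde a\cdot D_x^2y_k .
\]
At the origin $Z_v=1$, $Z_{vv}=-K$, and $Z_x$ does not depend on $K$. Hence $|Dv|\le\ell$ near $0$, with $\ell$ independent of $K$. By strict regularity, on compact sets and for large $K$,
\[
D_{p_kp_l}A_{ij}\xi_i\xi_j\eta_k\eta_l\ge c|\xi|^2|\eta|^2-K(\xi\cdot\eta)^2 .
\]
We choose $K$ and $b_1$ large and then shrink the neighbourhood. For $|p|\le3\ell$ we obtain $B\le b_1$ and
\begin{equation}\label{h}
|h_\omega|_{C^2}\le C,\qquad D_p^2h_\omega\ge c_0I>0\qquad(\omega\in\mathcal A).
\end{equation}

Put $E=\min_{\mathcal A}E_\omega$. By Lemma \ref{bell}, $E[v]=0$ almost everywhere in $\{t>0\}$, and hence in the viscosity sense. On $\{t=0\}$ we have $E[\phi]\ge0$ for upper test functions with $\phi_n<0$, and $E[\phi]\le0$ for lower test functions with $\phi_n>0$. In all these cases $|D\phi|\le2\ell$ at the point of contact.

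We shall use the following consequence.
\begin{itemize}
\item[(T)] Let $\phi\in C^{1,1}$ touch $v$ from below at $\hat y$, where $\hat y_n>0$ or $\phi_n(\hat y)>0$. Then $E[\phi]$ has no positive essential lower bound near $\hat y$.
\end{itemize}
Otherwise, mollify $\phi-|y-\hat y|^4$ with a kernel that samples only points with larger $t$. The $E_\omega$ are linear in the second derivatives and have equicontinuous coefficients. The mollifications are therefore smooth strict subsolutions which, after adding constants, touch $v$ from below at points tending to $\hat y$. This is a contradiction.

Let $B_R^+=\{|y|<R,\ t\ge0\}$ with $R$ small. For $y^0\in B_R^+$ and $y^\pm\in\overline{B^+_{2R}}$ put
\begin{gather*}
\xi=\tfrac12(y^+-y^-),\qquad\eta=\tfrac12(y^++y^-)-y^0,\qquad N=(|\xi|^4+|\eta|^2)^{1/2},\\
\Phi_L=v(y^+)+v(y^-)-2v(y^0)-\Lambda N,\qquad\Lambda=L(R^2-|y^0|^2)^{-2}\ge L .
\end{gather*}
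Let $m(L)$ be the supremum of $\Phi_L$, either over all triples (the \emph{free case}) or over those with $y_n^+=y_n^-=y_n^0$ (the \emph{tangential case}). Since $\Phi_L\le C\sqrt N-\Lambda N\le C/\Lambda$, we have
\begin{equation}\label{mL}
0\le m(L)\le C/L .
\end{equation}
If $m(L)>0$, the supremum is attained, and $0<\sqrt N\le C/L$ at a maximum. For large $L$ the points $y^\pm$ then avoid the curved part of $\partial B_{2R}^+$.

\begin{Lemma}\label{three}
Let $L$ be sufficiently large and $m(L)>0$. In the free case assume that some maximising triple lies in $\{t>0\}$. Then $m(2L)\ge\frac34m(L)$.
\end{Lemma}

\begin{proof}
We treat the tangential case. In the free case one omits the terms containing $\epsilon$ and uses full vectors in place of their tangential parts.

Form $N$ from $\xi',\eta'$, and maximise $v(y^+)+v(y^-)-2v(y^0)-\phi$ over all triples, where
\[
\phi=\Lambda N+\epsilon^{-1}\big[(y^+_n-y^0_n)^2+(y^-_n-y^0_n)^2\big]-\epsilon(y_n^++y_n^-+y_n^0).
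\]
Along a sequence $\epsilon\to0$, the maximum points converge to a tangential maximiser of $\Phi_L$. In particular $N$ stays away from zero, so $\phi$ is smooth at these points and $|\xi|^2+|\eta|\le CN$.

Put $p^\pm=D_{y^\pm}\phi$ and $p^0=-\frac12D_{y^0}\phi$. If $y_n^\pm=0$, then $p_n^\pm<0$. If $y^0_n=0$, then $D_n\Lambda=0$ and so $p_n^0>0$. The viscosity inequalities for $E$ thus apply at all three points. By \cite[Theorem 3.2]{CIL}, there are limiting superjets $(p^\pm,X^\pm)$ of $v$ at $y^\pm$ and a limiting subjet $(p^0,X^0)$ at $y^0$ with
\[
\operatorname{diag}(X^+,X^-,-2X^0)\le D^2\phi+\epsilon I .
\]
Choose $\omega$ attaining the minimum in $E$ for the subjet. Let $h^\pm,h^0$ be the values of $h_\omega$ at the three jets.

For a unit vector $e$, differentiate $\phi$ in the constant direction $(\sigma(y^+)e,\sigma(y^-)e,\sigma(y^0)e)$. By \eqref{frame} the three normal components coincide, so the terms containing $\epsilon$ have zero second derivative. Also $\dot\xi=O(\sqrt N)$ and $\dot\eta=O(N)$, whence $|\dot N|+|\ddot N|\le CN$. Finally $\Lambda+|D\Lambda|+|D^2\Lambda|\le C\Lambda^2/L$. Summing over the eigenvectors of $a$, weighted by the eigenvalues, we obtain
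\[
h^++h^--2h^0\le C\Lambda^2N/L+C\epsilon .
\]
On the other hand, \eqref{h} gives
\begin{align*}
h^++h^--2h^0\ge{}& c|p^+-p^-|^2-CN-C|p^++p^--2p^0|\\
&-C|v(y^+)+v(y^-)-2v(y^0)| .
\end{align*}
Here $p^++p^--2p^0=ND\Lambda-3\epsilon e_n$, and the last modulus equals $m(L)+\Lambda N+o(1)$. Since $\Lambda|\eta'|/N=|(p^++p^-)'|\le4\ell$, we have $|\xi'|^2\ge N/2$ for large $L$. Hence
\[
|p^+-p^-|^2\ge4\Lambda^2|\xi'|^6/N^2\ge\Lambda^2N/2 .
\]
Letting $\epsilon\to0$, we find $\Lambda^2N\le Cm(L)$ for large $L$, and so $\Lambda N\le m(L)/4$. The lemma follows because $m(2L)\ge m(L)-\Lambda N$.
\end{proof}

We write $D'$ for the gradient in $y'$, and $g=v(\cdot,0)$.

\begin{Theorem}\label{tang}
Almost everywhere near the origin,
\begin{equation}\label{t1}
|D'^2v|\le C,\qquad v_{nn}\ge-C,\qquad|D'v_n|^2\le C(1+|v_{nn}|).
\end{equation}
Moreover, near the origin $v\in W^{2,1}$, $g\in C^{1,1}$, and
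\begin{equation}\label{t2}
|D'v(y',t)-D'v(y',s)|\le C|t-s|^{1/2}.
\end{equation}
The function $v$ is differentiable at each point $(y',0)$, and $g_1(y'):=v_n(y',0)\ge0$.
\end{Theorem}

\begin{proof}
In the tangential case, if $m(L)>0$ for a large $L$, then $m(2^jL)\ge(3/4)^jm(L)$ for all $j$. This contradicts \eqref{mL}. Thus $m(L)=0$, which gives $D'^2v\le CI$ in $B^+_{R/2}$.

Let $W=\sigma^TD^2v\,\sigma$. By \eqref{frame}, $\sigma$ preserves $e_n^\perp$, so the tangential block $W'$ is bounded above. Using $E_\omega[v]\ge0$ with $a=(I-e\otimes e)/(n-1)$, we see that $Y=(\tr W+C)I-W\ge0$. From $Y_{nn}\ge0$ we get $|W'|\le C$. Then $Y_{nn}\le C$, and $Y_{ii}=W_{nn}+O(1)$ for $i<n$. Hence $W_{nn}\ge-C$ and $W_{in}^2\le C(1+|W_{nn}|)$. Transforming back gives \eqref{t1}.

As $|v_n|\le\ell$, it follows that $\int(|v_{nn}|+|D'v_n|^2)\,dt\le C$ on almost every normal segment. This gives $v\in W^{2,1}$ and \eqref{t2}. The derivative $g_1$ exists because $v+Ct^2$ is convex in $t$. For each $z'$,
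\[
v(y',t)=v(z',t)+D'g(z')\cdot(y'-z')+O\big(\sqrt t\,|y'-z'|+|y'-z'|^2\big),
\]
which proves differentiability. If $g_1(z')<0$, the same expansion shows that, for some $C'$ and every $\mu$, the function
\[
\phi=g(z')+D'g(z')\cdot(y'-z')+C'|y'-z'|^2+\tfrac12g_1(z')t-\mu t^2
\]
touches $v$ from above at $(z',0)$. Taking $a=I/n$, we get $E[\phi]<0$ there for large $\mu$, a contradiction.
\end{proof}

The next lemma reduces all further regularity up to $C^{1,1}$ to a one-sided bound on normal segments.

\begin{Lemma}\label{holder}
Suppose $v_n(y',t)\le g_1(y')+Ct^\gamma$ near the origin, where either $0<\gamma\le\frac12$, or $\gamma=1$ and $g_1\equiv0$. Then $v$ is $C^{1,\gamma}$ up to $\{t=0\}$ near the origin.
\end{Lemma}

\begin{proof}
By \eqref{t1}, $|v-g-tg_1|\le Ct^{1+\gamma}$. If $\gamma\le\frac12$, this and \eqref{t2} give
\begin{equation}\label{interp}
|g_1(y')-g_1(z')|\le Ct^\gamma+Ct^{-1/2}|y'-z'|,
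\end{equation}
and the choice $t=|y'-z'|$ shows that $g_1\in C^\gamma$. So in both cases $v$ differs from its tangent plane at a boundary point $z$ by at most $C|y-z|^{1+\gamma}$.

Consider the free case. If one point of a triple lies on $\{t=0\}$, then
\[
\Phi_L\le\sup_{N\ge0}\big(CN^{(1+\gamma)/2}-LN\big)=:m_0(L).
\]
Here $m_0(L)=CL^{-(1+\gamma)/(1-\gamma)}$ if $\gamma<1$, and $m_0(L)=0$ for large $L$ if $\gamma=1$. If $m(L)>m_0(L)$, Lemma \ref{three} gives $m(2L)\ge\frac34m(L)>m_0(2L)$, and iteration contradicts \eqref{mL}. Hence $m\le m_0$ for large $L$. Taking $L$ to be a large multiple of $|\xi|^{\gamma-1}$, we get
\[
v(y+\xi)+v(y-\xi)-2v(y)\le C|\xi|^{1+\gamma}.
\]
Together with the hypothesis and the convexity of $v+Ct^2$ in $t$, this makes $v_n$ uniformly $C^\gamma$ in $t$. For $\gamma=1$ we conclude by \eqref{t1}. For $\gamma\le\frac12$ we repeat \eqref{interp} at every height, and use \eqref{t1} and \eqref{t2} for $D'v$.
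\end{proof}

\section{Oblique derivative estimates}\label{S3}

In this section we bound $v_n$ at convex points of the boundary. The convexity enters through the function
\[
b_\omega(y,q)=D_{p_n}h_\omega\big(y,v(y),(D'v(y),q)\big).
\]
We have $|\tilde a\nu|\le\sqrt{a^{nn}}$ and $D^2d=\delta\nu$ on $\partial\Omega$. The formula for $h_\omega$ therefore gives
\[
b_\omega((y',0),0)=\tilde a\cdot K_u+\kappa D_pB\cdot\nu+O(\sqrt{a^{nn}}).
\]
By \eqref{h} and \eqref{t2}, for $0\le q\le\ell$,
\begin{equation}\label{drift}
b_\omega(y,q)\ge(\tilde a\cdot K_u)(y',0)+c_0q-C\sqrt t-C\sqrt{a^{nn}}-C\kappa ,
\end{equation}
and the last term is absent in case (a).

We also need to control the dependence of $a_\omega$ on $t$. By \eqref{frame}, $a_\omega^{nn}=a^{nn}$ is constant, while $a_\omega e_n=\sigma ae_n$ and its derivatives are $O(\sqrt{a^{nn}})$. Put $Q=a^{nn}(1+|v_{nn}|)$. Then \eqref{t1} gives $E_\omega[v]\ge Q-C\sqrt Q-C$. Hence, almost everywhere and for small $s>0$,
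\begin{equation}\label{shift}
\big|\big(a_\omega(y-se_n)-a_\omega(y)\big)\cdot D^2v(y)\big|\le Cs(1+\sqrt Q)\le Cs\big(1+E_\omega[v](y)\big).
\end{equation}

\begin{Lemma}\label{barrier}
For each small $R$ there is a constant $C_1$ with the following property. Let $0<\rho\le R$, and let $\psi\in C^2[0,\rho]$ satisfy $\psi\ge0$, $\psi(\rho)>\ell$ and
\begin{equation}\label{psi}
a^{nn}\psi''(t)-b_\omega(y,q)\psi'(t)<-C_1
\end{equation}
whenever $\omega\in\mathcal A$, $|y'|\le2R$, $0\le t\le\rho$ and $\psi(t)\le q\le\ell$. Then $v_n\le\psi(t)$ for $|y'|\le R$, $t\le\rho$.
\end{Lemma}

\begin{proof}
Fix $|z'|\le R$, and put $\Psi=\psi(t)+2\ell R^{-2}|y'-z'|^2$ on the cylinder $|y'-z'|\le R$, $0\le t\le\rho$. Suppose $v_n>\Psi$ somewhere. For small $s$, the function
\[
s^{-1}\big(v(y+se_n)-v(y)\big)-\Psi(y)
\]
then has a maximum $m_s\le\ell$ that is bounded below by a positive constant. It is attained at a point $\hat y$ that is not on the top or the side of the cylinder.

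The $C^{1,1}$ function $\phi=v(\cdot+se_n)-s\Psi-sm_s$ touches $v$ from below at $\hat y$. Since $v_{nn}\ge-C$, we have $v_n(\hat y+se_n)\ge\Psi(\hat y)+m_s-Cs$. For small $s$ it follows that $\phi_n>0$ and $q:=v_n(y+se_n)\ge\psi(t)$ near $\hat y$.

Now use \eqref{shift} at $y+se_n$, together with \eqref{h} and \eqref{t2}. Almost everywhere near $\hat y$, and uniformly in $\omega$ as $s\to0$,
\[
E_\omega[\phi](y)\ge(1-Cs)E_\omega[v](y+se_n)-s\big(a^{nn}\psi''-b_\omega(y,q)\psi'\big)-Cs-o(s).
\]
The constant $C$ depends on $R$ but not on $\psi$. With $C_1=C+1$ this contradicts (T). Hence $v_n\le\Psi$, and we set $y'=z'$.
\end{proof}

\begin{Theorem}\label{obl}
The following estimates hold near the origin.

{\rm(1)} If $\partial\Omega$ is uniformly $u$-convex at $x_0$, then $v_n\le Ct$.

{\rm(2)} If $\partial\Omega$ is $u$-convex near $x_0$, then $v_n\to0$ uniformly as $t\to0$. In case {\rm(a)}, $v_n\le C\sqrt t$.

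{\rm(3)} If in {\rm(2)} also $B>0$, and $F\in C^2(\Gamma)$ satisfies F1 and F8, then $v_n\le Ct$.
\end{Theorem}

\begin{proof}
(1) Since $\tilde a\in\Gamma^*$, we have $\tilde a\cdot K_u\ge c-Ca^{nn}$ near $x_0$. By \eqref{drift} and \eqref{kappa}, for small $R$ we get $b_\omega\ge c'-\mu a^{nn}$ with $c',\mu>0$. Take $\psi=L(1-e^{-\mu t})$. The left side of \eqref{psi} is then at most $-c'\psi'$, so Lemma \ref{barrier} applies for large $L$.

(2) Optimising $\epsilon$ in \eqref{conv} gives $\tilde a\cdot K_u\ge-C\sqrt{a^{nn}}$. The first term on the right of \eqref{drift} may thus be dropped. Given $\epsilon>0$, we obtain $b_\omega\ge c_0\epsilon/2-\mu_\epsilon a^{nn}$ for $q\ge\epsilon$ and $t\le\rho_\epsilon$. Lemma \ref{barrier}, with $\psi=\epsilon+L(1-e^{-\mu_\epsilon t})$, gives $v_n\le\epsilon+C_\epsilon t$. Also $v_n\ge-Ct$ by Theorem \ref{tang}. This proves the first claim.

In case (a), take $\psi=L\sqrt s$, where $s=t+\tau$ and $\tau>0$ is small. Since $\psi'^2=L\sqrt s\,|\psi''|$,
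\begin{equation}\label{cauchy}
C(\sqrt t+\sqrt{a^{nn}})\psi'\le\tfrac14a^{nn}|\psi''|+CL .
\end{equation}
The left side of \eqref{psi} is therefore at most $-c_0L^2/2+CL$. We fix $L$ large and let $\tau\to0$.

(3) On compact subsets of $\Omega$, $M[u]$ stays in a compact subset of $\Gamma$. So $u\in C^3(\Omega)$ by the interior Evans--Krylov and Schauder theories \cite{CC}. By (2) we can fix $R$ so that $v_n\le\epsilon_0$ for $|y'|\le2R$, $t\le R$, where $\epsilon_0$ is a small constant chosen below.

Take $\psi=L(\sqrt s-\sqrt\tau)$ with $s=t+\tau$, and $\Psi$ as in the proof of Lemma \ref{barrier} with $\rho=R$. We choose first $L$ large and then $\tau$ small. Suppose $v_n-\Psi$ has a positive maximum. Since $v_n$ is continuous and vanishes on $\{t=0\}$, it is attained at an interior point $\hat y$. There $v_{nn}=\psi'\ge L/4$.

Let $\omega$ be such that $(\tilde a,\kappa,\theta)$ is the triple \eqref{opt} for $r=M[u]$ at $\hat y$. Then $\kappa=1/\mathscr T$ and $a^{nn}\ge f_*/\mathscr T$. The function $E_\omega[v]\ge0$ vanishes at $\hat y$, and so does its $t$-derivative. Using \eqref{shift}, $Dv_n=D\Psi$ and $D^2v_n\le D^2\Psi$, we obtain
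\begin{equation}\label{atmax}
a^{nn}\psi''-b_\omega(\hat y,v_n)\psi'\ge-C_1,
\end{equation}
with $C_1$ independent of $L$ and $\tau$.

By \eqref{t1} and interlacing, the $n-1$ smallest eigenvalues of $r$ are bounded above. They are then bounded, because $r\in\mathcal P_{n-1}$. It also follows that $|r|$ is comparable with $\psi'$, so F8 is applicable. In case (b) it gives
\[
\kappa\psi'\le a^{nn}\psi'/f_*\le Ca^{nn}\psi'^2=CL\sqrt s\,a^{nn}|\psi''| .
\]
Here $L\sqrt s\le v_n+L\sqrt\tau\le2\epsilon_0$. For small $\epsilon_0$, the term $C\kappa\psi'$ arising from \eqref{drift} is thus at most $\frac14a^{nn}|\psi''|$.

We now combine \eqref{drift}, \eqref{cauchy} and \eqref{atmax} with $v_n\ge\psi$ and $|\psi''|=2\psi'^3/L^2$. In both cases this gives
\[
L^{-2}a^{nn}\psi'^3+\tfrac12c_0L^2\big(1-\sqrt{\tau/s}\big)\le C_1+CL .
\]
For large $L$ this forces $s\le4\tau$, so $\psi'\ge L/(4\sqrt\tau)$. By F8 the first term then tends to infinity as $\tau\to0$, a contradiction. Hence $v_n\le\psi\le Lt/(2\sqrt\tau)$ for a fixed small $\tau$.
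\end{proof}

\section{Gradient H\"older estimates in general domains}\label{S4}

In this section we assume that $\Gamma_2\subset\Gamma$ and that $F$ is semialgebraic. We verify the hypothesis of Lemma \ref{holder} with no convexity of $\partial\Omega$.

Let $\mathcal A_0=\{\omega\in\mathcal A:a^{nn}=0\}$. Every matrix in $\mathbb S^{n-1}$ of positive trace is the tangential block of a matrix in $\Gamma_2$. Hence $a=(I-e_n\otimes e_n)/(n-1)$ throughout $\mathcal A_0$. Denote the corresponding matrix $a_\omega(y)$ by $a_*(y)$. It is purely tangential, and positive definite on $e_n^\perp$.

Put $H=\max_{\mathcal A_0}h_\omega$. The functions $h_\omega$, $\omega\in\mathcal A_0$, differ by terms independent of $p$; in case (b) they coincide, by \eqref{kappa}. So $H$ and $D_pH$ are Lipschitz, and $D_p^2H\ge c_0I$. The set $\mathcal A$ is compact and semialgebraic, so the \L ojasiewicz inequality \cite[Section 2.6]{BCR} gives $\gamma\in(0,\frac12]$ with
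\begin{equation}\label{loj}
\operatorname{dist}(\omega,\mathcal A_0)\le C(a^{nn})^\gamma\quad\text{on }\mathcal A .
\end{equation}

\begin{Lemma}\label{limit}
Let $\mu$ be large.

{\rm(1)} At a point where $D^2\phi=\operatorname{diag}(X',\mu)$, $|X'|\le C$ and $|D\phi|\le3\ell$, we have
$E[\phi]\ge a_*\cdot X'-H(y,\phi,D\phi)-C\mu^{-\gamma}$.

{\rm(2)} The matrix $\Sigma=D'^2v-(v_{nn}+\mu)^{-1}D'v_n\otimes D'v_n$ satisfies $|\Sigma|\le C$ and $a_*\cdot\Sigma\ge H(y,v,Dv)-C\mu^{-1/2}$ almost everywhere.

{\rm(3)} $a_*\cdot D'^2g\ge H((y',0),g,(D'g,g_1))$ almost everywhere on $\{t=0\}$.
\end{Lemma}

\begin{proof}
(1) Compare $\omega$ with a nearest $\omega_0\in\mathcal A_0$. By \eqref{loj},
\[
E_\omega[\phi]-E_{\omega_0}[\phi]\ge\mu a^{nn}-C(a^{nn})^\gamma\ge-C\mu^{-\gamma}.
\]

(2) The bound follows from \eqref{t1}. Let $\sigma'$ be the tangential block of $\sigma$, and put
\[
w=\sigma'^TD'v_n,\qquad\zeta=\frac{w}{v_{nn}+\mu},\qquad e=\frac{(\zeta,1)}{\sqrt{1+|\zeta|^2}} .
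\]
Then $|\zeta||w|\le C$ and $|\zeta|\le C\mu^{-1/2}$. For $W=\sigma^TD^2v\,\sigma$ we have $W_{in}=w_i+O(1)$ for $i<n$, and $W_{nn}=v_{nn}+O(1+|w|)$. Therefore
\begin{align*}
(1+|\zeta|^2)(\tr W-We\cdot e)&=\tr W'-2\zeta\cdot w+|\zeta|^2v_{nn}+O(|\zeta|)\\
&\le(n-1)\,a_*\cdot\Sigma+C|\zeta| .
\end{align*}
Rotate the element of $\mathcal A_0$ that attains $H$, so that its matrix becomes $(I-e\otimes e)/(n-1)$. For the rotated element, $E_\omega[v]\ge0$ gives $\tr W-We\cdot e\ge(n-1)H-C|\zeta|$. This proves (2).

(3) Let $t\to0$ in $a_*\cdot D'^2v\ge H(y,v,Dv)$. The left side converges weakly, and the right side converges pointwise and boundedly.
\end{proof}

\begin{Theorem}\label{gen}
There is $\alpha>0$ such that $v_n(y',t)\le g_1(y')+Ct^\alpha$ near the origin.
\end{Theorem}

\begin{proof}
All constants below are uniform in the base point, which we take to be $y'=0$. For small $\delta>0$ put
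\[
q_j=g_1(0)+j\delta,\qquad T=\delta^{-3},\qquad\tau=\delta^{30},\qquad\varepsilon=\delta^{60},\qquad\rho=\varepsilon^{1/\gamma}\le\varepsilon^2 .
\]
It suffices to show that $v_n(0,\varepsilon\rho^2)<q_{10}$. Suppose that this fails. In particular $0<q_1<q_{10}\le\ell$.

\emph{Step 1: the partial Legendre transform.} For $x\in\mathbb R^{n-1}$, $|x|\le3$, and $q_1\le q\le q_9$, set
\[
w(x,s)=\rho^{-2}v(\rho x,\rho^2s),\qquad U^\pm(x,q)=\min_{0\le s\le T}\big[w(x,s)-qs\pm\tfrac\rho2s^2\big].
\]
Our supposition, with \eqref{t1} and \eqref{t2}, gives
\[
w(x,s)-w(x,0)\ge q_{10}s-C\varepsilon-C|x|\sqrt s .
\]
So all minimisers are less than $T$. Since $w_{ss}\ge-C\rho^2$, the minimiser $s(x,q)$ for $U^+$ is unique, continuous, and nondecreasing in $q$. It is positive exactly when $q>g_1(\rho x)$. Moreover
\[
D_qU^+=-s(x,q),\qquad s(0,q)\le C\varepsilon/\delta,\qquad0\le U^+-U^-\le\rho T^2\le\tau\varepsilon .
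\]
Both $U^\pm$ satisfy $D_x^2U^\pm\le CI$. By Lemma \ref{limit}(2) with $\mu=1/\rho$, the function $v+\frac\mu2t^2+C|y'|^2$ is convex. Hence $U^+$ is also semiconvex, and so $C^{1,1}$, in $x$.

Let $\Delta_0=a_*(0)\cdot D_x^2$ and $h(q)=H(0,v(0),(D'v(0),q))$. We claim that, for each $q$ and almost every $x$,
\begin{equation}\label{U}
\Delta_0U^-\le h(q)+C\varepsilon,\qquad\Delta_0U^+\ge h(\max\{q,g_1(\rho x)\})-C\varepsilon .
\end{equation}
Note first that freezing $y$, $v$ and $D'v$ at the origin costs at most $C\rho\sqrt T\le C\varepsilon$.

Let $U^-$ be twice differentiable at $x$. For the first inequality we may assume $\Delta_0U^-\ge h(q)$, so that $|D_x^2U^-|\le C$. The function $U^-+qs+\frac\rho2s^2$ touches $w$ from below at a minimiser over $x$, with positive $s$-derivative. In the variables $y$ its Hessian is $\operatorname{diag}(D_x^2U^-,1/\rho)$. The supersolution property and Lemma \ref{limit}(1) give the first inequality.

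On $\{s(\cdot,q)=0\}$ we have $U^+=w(\cdot,0)$, so the second inequality follows from Lemma \ref{limit}(3). For $s>0$ the map $(x,s)\mapsto(x,w_s+\rho s)$ is locally bi-Lipschitz, and $D_x^2U^+=\Sigma$ at almost all corresponding points. Lemma \ref{limit}(2) therefore gives the inequality on $\{s(\cdot,q)>0\}$ for almost every $q$. It holds for every $q$ by passing to the limit in distributions.

\emph{Step 2: an approximate obstacle problem.} For $q\le q_8$ define
\[
V^\pm(x,q)=\tau^{-1}\big[U^\pm(x,q)-U^\mp(x,q+\tau)\big].
\]
Both differ by at most $\varepsilon$ from the mean of $s(x,\cdot)$ over $[q,q+\tau]$. In $x$, the function $V^+$ is semiconvex and $V^-$ is semiconcave. Almost everywhere, and hence in distributions,
\begin{equation}\label{V}
\begin{aligned}
\Delta_0V^+&\ge-h'(q)-C\tau&&\text{on }\{s(\cdot,q)>0\},\\
\Delta_0V^-&\le-h'(q)+C\tau&&\text{on }\{|x|<3\}.
\end{aligned}
\end{equation}
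The first line follows from \eqref{U}. So does the second, if $h'(q)\ge0$ or $s(x,q+\tau)>0$. Where $s(x,q+\tau)=0$ we have $U^-(x,q)=w(x,0)$, because $\rho T\le\tau$. Thus $V^-=0$ on that set, and $\Delta_0V^-=0$ almost everywhere on it. This covers the remaining case.

Put $V_8=V^-(\cdot,q_8)$. Then $V_8\ge-\varepsilon$ and $V_8(0)\le C\varepsilon/\delta$. By \eqref{V} and the maximum principle, $h'(q_8)\le C\tau$. Uniform convexity of $h$ gives
\begin{equation}\label{neg}
h'(q)\le-c\delta\qquad\text{for }0\le q\le q_7 .
\end{equation}

\emph{Step 3: sliding.} Fix $e\in\mathbb R^{n-1}$ with $|e|\le\delta^8$. For $|x|\le1$ and $q_5\le q\le q_6$, consider
\[
\Psi(x,q)=V^+(x,q)-V_8(x+e)-\delta^4|x|^2-\delta^{-5}(q-q_5).
\]
We claim that $\Psi\le\delta^{20}$.

The mean $Y(x)$ of $s(x,\cdot)$ over $[q_7,q_8]$ equals $\delta^{-1}[U^+(x,q_7)-U^+(x,q_8)]$. By \eqref{t2}, its Lipschitz constant is at most $C\sqrt T/\delta\le\delta^{-3}$. Monotonicity in $q$ gives $V^+\le Y+\varepsilon$ and $V_8\ge Y-\varepsilon$. Hence $\Psi\le\delta^5+2\varepsilon-\delta^4<0$ when $|x|=1$. When $q=q_6$ we have $\Psi\le T+2\varepsilon-\delta^{-4}<0$.

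If the claim fails, the maximum is thus attained at some $(x,q)$ with $|x|<1$ and $q<q_6$. Let $s^-$ be a minimiser for $U^-(x,q+\tau)$. Increasing $q$ shows that $\tau^{-1}(s^--s(x,q))\le\delta^{-5}$. Testing $U^+(x,q)$ with $s^-$ shows that $V^+(x,q)\le s^-+\varepsilon$. Consequently
\[
s(x,q)\ge\delta^{20}-2\varepsilon-\delta^{25}>0 .
\]
By \eqref{V}, $\Delta_0\Psi(\cdot,q)\ge h'(q_8)-h'(q)-C\delta^4>0$ near $x$. This is impossible at a maximum, and the claim is proved.

Taking $e=-x$ and $q=q_5$, we find $s(x,q_5)\le3\delta^{20}$ for $|x|\le\delta^8$. For such $x$, therefore, $w_s\ge q_4$ when $3\delta^{20}\le s\le T$. With $R=\delta^8\rho$ this gives, for some $C_2\ge1$,
\begin{equation}\label{lower}
v(y',t)-g(y')\ge q_4t-C_2\delta^4R^2\qquad(|y'|\le R,\ 0\le t\le R^2).
\end{equation}

\emph{Step 4: non-degeneracy.} Write $\bar t=t/R^2$ and $\bar x=|y'|/R$, and set
\[
\chi(t)=q_1t+\delta R^2\,\bar t^{\,1+\gamma/2},\qquad\Theta(y')=C_2\delta^4R^2\bar x^4 .
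\]
We claim that $v-g\ge\chi-\Theta$ in the cylinder of \eqref{lower}. This holds on its boundary. If it fails inside, then $\phi=g+\chi-\Theta-m$, for some $m>0$, touches $v$ from below at an interior point $\hat y$.

Near $\hat y$ we have $|\phi-g|\le Ct$. Since $v_{nn}\ge-C$, we also have there
\[
g_1\le\frac{v-g}{t}+Ct\le\frac{\chi-\Theta}{t}+Ct,\qquad\text{so that}\qquad\chi'-g_1\ge c\Big(\delta\bar t^{\,\gamma/2}+\frac{\delta^4\bar x^4}{\bar t}\Big).
\]
Moreover $t+(\chi'')^{-\gamma}\le C\varepsilon\bar t^{\,\gamma/2}$ and $|D\Theta|+|D^2\Theta|\le C\delta^4\bar x^2$. By \eqref{neg}, $D_{p_n}H\le-c\delta$ at $((y',0),g,(D'g,q))$ for $g_1\le q\le\chi'\le q_3$. Parts (1) and (3) of Lemma \ref{limit} now give, almost everywhere near $\hat y$,
\[
E[\phi]\ge c\delta\Big(\delta\bar t^{\,\gamma/2}+\frac{\delta^4\bar x^4}{\bar t}\Big)-C\delta^4\bar x^2-C\varepsilon\bar t^{\,\gamma/2}.
\]
The bracket is at least $2\delta^{5/2}\bar x^2$. For small $\delta$ it follows that $E[\phi]\ge c\delta^2\bar t^{\,\gamma/2}$, contrary to (T). This proves the claim.

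At $y'=0$ the claim gives $g_1(0)\ge q_1=g_1(0)+\delta$, which is absurd. The theorem follows with $1/\alpha=60+120/\gamma$.
\end{proof}

\section{Regularity and examples}\label{S5}

In this section we prove the two theorems of the introduction. We then check their hypotheses for the standard operators and discuss sharpness.

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from Theorem \ref{tang}. Assertion (ii) follows from Theorem \ref{gen} and Lemma \ref{holder}. Assertions (iii) and (iv) follow from Theorem \ref{obl}, the continuity of $D'v$, and Lemma \ref{holder}.

In (v), the same results show that $v$ is $C^{1,1}$ up to the boundary, with $v_n=0$ on $\{t=0\}$. So $M[u]$ stays in a compact subset of $\Gamma$, and by \eqref{opt} we may restrict $\mathcal A$ to triples with $a\ge cI$. Freezing $(y,v,Dv)$ at a boundary point $z$, we obtain a concave, uniformly elliptic operator $E_z$ with $|E_z(D^2v(y))|\le C|y-z|$.

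Li and Zhang \cite[Theorems 1.1 and 1.3]{LZ} proved the following for viscosity solutions of such constant coefficient equations with zero Neumann data. There is a H\"older estimate up to the flat boundary when the right side is bounded, and a $C^{2,\alpha_0}$ estimate when it vanishes. We apply Caffarelli's perturbation argument \cite[Chapter 8]{CC} with $\alpha<\alpha_0$, a small $\rho$ and a large $N$.

Suppose $P_j$ is a quadratic polynomial with $E_z(D^2P_j)=0$, $D_nP_j=0$ on $\{t=0\}$, and $|v-P_j|\le N\rho^{j(2+\alpha)}$ in $B^+_{\rho^j}(z)$. The rescaled difference solves a problem of the same type with right side at most $C/N$. By compactness it is close to a solution of a homogeneous problem, whose Taylor polynomial, after a small correction by a multiple of $t^2$, yields $P_{j+1}$. Thus $v$ is uniformly $C^{2,\alpha}$ at boundary points. The interior estimates complete the proof.
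\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
In \cite{JT3} the hypothesis $\Gamma\subset\mathcal P_{n-1}$ serves only to bound the second derivatives of the smooth approximating solutions near $x_0$. We prove this bound without it. Let $u$ now denote one of these solutions, $F$ its operator, and $a=F_r/\mathscr T$. Then $a\in\Gamma^*$, $a\cdot M[u]\ge0$ and $\tr M[u]\ge0$. The $C^1$ bound, the lower bound for $\mathscr T$, and in case (b) the divergence of $\mathscr T$ as $|M[u]|\to\infty$, are uniform in the approximation \cite[Section 3]{JT3}.

We use two known estimates that do not involve the cone condition. By \cite[(2.2) and Lemma 2.1]{JT3}, for unit vectors $\tau$ tangent at $x\in\partial\Omega$, all $\epsilon>0$ and all $R<1$,
\begin{equation}\label{k1}
|u_{\tau\beta}(x)|\le C,\qquad u_{\tau\tau}(x)\le\epsilon\sup_{B_R(x)\cap\Omega}|D^2u|+C_\epsilon R^{-2}.
\end{equation}
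By \cite[Section 2.1]{JT1}, for a constant unit vector $\xi$ and a suitable $c_1$, the linearised operator applied to $u_{\xi\xi}+\frac12c_1u_\xi^2$ is at least $\mathscr T(c|Du_\xi|^2-C)$. The cut-off argument given there yields, for concentric balls,
\begin{equation}\label{k2}
\sup_{B_R\cap\Omega}u_{\xi\xi}\le\sup_{B_{2R}\cap\partial\Omega}u_{\xi\xi}^++CR^{-2}.
\end{equation}

Fix $x_1\in\partial\Omega$ near $x_0$, and small $\epsilon$ and $R$. Put
\[
\rho=\epsilon^3R,\qquad M=\sup_{B_R(x_1)\cap\Omega}|D^2u|+C'_\epsilon R^{-2},
\]
where $C'_\epsilon$ is so large that all terms $C_\epsilon R^{-2}$ arising below are at most $\epsilon^2M$. Split $\xi$ into a tangential vector and a multiple of $\beta$. Then \eqref{k1}, with $\epsilon^2$ in place of $\epsilon$, gives $u_{\xi\xi}\le CM(\epsilon^2+(\xi\cdot\nu(x_1))^2)$ on $B_{2\rho}(x_1)\cap\partial\Omega$. By \eqref{k2}, with $\nu=Dd$,
\[
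D^2u\le Q:=CM(\epsilon^2I+\nu\otimes\nu)\quad\text{in }B_\rho(x_1)\cap\Omega .
\]
The matrix $Y=Q-D^2u$ is nonnegative, and $a\cdot D^2u\ge-C$. Writing $a^{\nu\nu}=a\nu\cdot\nu$, we get $|aY|^2\le|Y|\,a\cdot Y\le CM^2(\epsilon^2+a^{\nu\nu})$. Hence
\[
|aD^2u|\le CM(\epsilon+\epsilon^{-1}a^{\nu\nu}).
\]

Extend $\beta$ and $\varphi$ into $\Omega$, and let $\mathcal L=a^{ij}(D_{ij}-D_{p_k}A_{ij}D_k)$. Differentiating \eqref{eq} once gives
\[
\mathcal L\mathcal G[u]\ge-C\big(1+|aD^2u|+|D_pB||D^2u|/\mathscr T\big)\ge-CM(\epsilon+\epsilon^{-1}a^{\nu\nu}).
\]
Where $\mathcal G[u]\ge0$, condition \eqref{JTconv} and compactness give $\mathcal Ld\le-c+Ca^{\nu\nu}$. Since $d\le\epsilon^3$, it follows there that $\mathcal L(d-\epsilon^{-2}d^2)\le-c/2-\epsilon^{-2}a^{\nu\nu}$. For a large constant $C_3$, the maximum principle yields
\[
\mathcal G[u]\le C_3\epsilon M(d-\epsilon^{-2}d^2)+C\rho^{-2}|x-x_1|^2\quad\text{in }B_\rho(x_1)\cap\Omega .
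\]
Both sides vanish at $x_1$, so $u_{\beta\beta}(x_1)\le C\epsilon M$. With \eqref{k1} this gives $D^2u(x_1)\le C\epsilon MI$.

We apply \eqref{k2} once more and use $\Delta u\ge-C$. For some $R_0>0$ and all balls $B_R(x)\subset B_{R_0}(x_0)$ with $x\in\bar\Omega$, we obtain
\[
|D^2u(x)|\le C\epsilon\sup_{B_R(x)\cap\Omega}|D^2u|+C_\epsilon R^{-2}.
\]
Choose $x$ to maximise $(R_0-|x-x_0|)^2|D^2u(x)|$, take $R=\frac12(R_0-|x-x_0|)$, and fix $\epsilon$ with $C\epsilon\le\frac18$. The first term on the right is absorbed, and the required bound follows.
\end{proof}

\begin{Lemma}\label{alg}
Let $2\le k\le n$ and $0\le l<k$. Condition \eqref{conv} holds for $\Gamma=\Gamma_k$ if the tangential eigenvalues of $K_u$ lie in $\bar\Gamma_{k-1}$. Condition F8 holds for $F_{k,l}$ in case {\rm(a)}, and for $F_k$ in both cases.
\end{Lemma}

\begin{proof}
Let $\lambda'\in\bar\Gamma_{k-1}\subset\mathbb R^{n-1}$ be bounded. For the first claim it is enough to show that $|S_k/S_{k-1}|\le C/\epsilon$ at $\lambda'+\epsilon\mathbf 1$. This is trivial for $k=n$. For $k<n$, the polynomial $S_k(\lambda'+s\mathbf 1)$ has bounded real roots $s_1\ge\dots\ge s_k$. Its derivative is $(n-k)S_{k-1}(\lambda'+s\mathbf 1)$, whose roots satisfy $s_{i+1}\le s_i'\le\min\{s_i,0\}$. The quotient is therefore at most $C|\epsilon-s_1|(\epsilon-s_k)/(\epsilon-s_1')\le C/\epsilon$.

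For the second claim let $\lambda=(\lambda',\lambda_n)\in\Gamma_k$, with $\lambda'$ bounded, $\lambda_n\to\infty$, and $F$ in a compact subset of $(0,\infty)$. By symmetry and concavity, $f_*=\partial F/\partial\lambda_n$. Put $\rho_j=S_j(\lambda')/S_{j-1}(\lambda')$, so that $S_j(\lambda)=S_{j-1}(\lambda')(\lambda_n+\rho_j)$. Newton's inequalities give $\rho_j\le C$ for $j\le k$, and $\rho_k\le(1-c)\rho_l$ if $l\ge1$. Also $\mathscr T\le CS_{k-1}(\lambda)/S_k(\lambda)\le CS_{k-1}(\lambda)/S_l(\lambda)$.

If $l=0$, then $f_*=F/(k(\lambda_n+\rho_k))\ge c/\lambda_n$ and $\mathscr T\le C\lambda_n$. If $l\ge1$, then $\mathscr T\le C$ and $F^{k-l}\le C\rho_l$, so that
\[
f_*=\frac{F}{k-l}\,\frac{\rho_l-\rho_k}{(\lambda_n+\rho_k)(\lambda_n+\rho_l)}\ge\frac{c}{\lambda_n^2}.
\]
In both cases $\lambda_n^3f_*/\mathscr T\ge c\lambda_n$.
\end{proof}

The proof of Theorem \ref{main} is local, so we test its sharpness near the origin of $\{x_n>0\}$, with $\beta=e_n$.

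\begin{remark}
Let $A=(\frac12|p|^2-x_n)I$, $\varphi=0$ and $u=\frac13(2x_n)^{3/2}$. Then $K_u=0$ and $M[u]=(2x_n)^{-1/2}e_n\otimes e_n\in\partial\Gamma$. So $u$ solves the problem with $B=0$ for every $F$ in Theorem \ref{main}, and it is no better than $C^{1,1/2}$.
\end{remark}

\begin{remark}
Replace $A$ by $A-P$ in the last example, and take $F=(\sum\lambda_i^{-2})^{-1/2}$ on $\Gamma_n$. The same $u$ solves the problem with the smooth positive right side $B=(n-1+2x_n)^{-1/2}$. In the regime of F8, $|r|^3f_*/\mathscr T$ stays between two positive constants for this operator. Thus (v) needs the divergence in F8.
\end{remark}

\begin{remark}
The following is a one-dimensional version of the phenomenon found in \cite{LN}. Let $A=\frac12(|p|^2-\epsilon^2)I$ and $\varphi=-\epsilon$, so that $K_u=-\epsilon P$. For $u=u(x_n)$, put $q=u'$ and $w=\frac12(\epsilon^2-q^2)$. The equation $F_k(M[u])=1$ becomes
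\[
\tbinom nkw^k+\tbinom{n-1}{k-1}w^{k-1}q'=1 .
\]
Separating variables gives an admissible solution with $q(0)=-\epsilon$ and with $q+\epsilon$ comparable to $x_n^{1/k}$. So (v) fails for arbitrarily small negative $K_u$. The example also shows that, in general domains, the H\"older exponent of the gradient cannot exceed $1/k$ for $F_k$.
\end{remark}

\end{document}
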